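\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\referenza}{}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[K\"ahler-like Gauduchon connections]{The local classification of
K\"ahler-like Gauduchon connections}
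\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to local holomorphic isometry, all Hermitian metrics having a
K\"ahler-like Gauduchon connection $\nabla^s$ other than the Chern connection
($s=0$) and the Strominger-Bismut connection ($s=2$). Non-K\"ahler metrics
exist exactly for $s=2/3$ and $s=4/5$, the two values left open by Lafuente and
Stanfield, and they are given by explicit formulas. None of them is complete.
Hence the rigidity conjectured by Angella, Otal, Ugarte, and Villacampa, known
for compact manifolds, holds for all complete ones and fails without
completeness. Flat non-K\"ahler examples occur only for $s=2/3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section*{Introduction}

We are concerned with Hermitian manifolds on which a canonical connection has
the curvature symmetries of a K\"ahler metric. This line of research goes back
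to Gray \cite{gray} and to Yang and Zheng \cite{yz}.

A Hermitian manifold $(X,J,g)$ carries the line of {\em Gauduchon connections}
\cite{gauduchon}
$$ \nabla^s=\Big(1-\frac s2\Big)\nabla^{Ch}+\frac s2\,\nabla^+ ,\qquad s\in\R, $$
through the Chern connection $\nabla^{Ch}$ and the Strominger-Bismut connection
$\nabla^+$. Angella, Otal, Ugarte, and Villacampa \cite{aouv}, whose parameter
is $\varepsilon=s/4$, call $\nabla^s$ {\em K\"ahler-like} if its curvature has
type $(1,1)$ and satisfies the torsion-free first Bianchi identity. They
conjectured that, for $X$ compact, this makes $g$ pluriclosed when $s=2$ and
K\"ahler when $s\neq0,2$. Their main theorem verifies both statements for
invariant structures on six-dimensional Calabi-Yau solvmanifolds.

The first conjecture was proved by Zhao and Zheng \cite{zz-pluriclosed}, and
the structure of the manifolds in question is described by Barbaro, Pediconi,
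and Tardini \cite{bpt}. The second one was proved by Lafuente and Stanfield
\cite{ls}, after partial results in \cite{yz-flat,vyz,fu-zhou,zz}; see also
\cite{yang} for rigidity results under weaker curvature conditions. By
\cite[Theorem 3.1]{ls}, a metric with K\"ahler-like $\nabla^s$, $s\neq0,2$, is
K\"ahler provided that either the norm of its Lee form attains a maximum, or
$s\neq\frac23,\frac45$. Lafuente and Stanfield ask for non-K\"ahler examples,
flat or K\"ahler-like, at these two values. The first of them corresponds to
the {\em minimal} Gauduchon connection; for the second, they point out that
they know of no geometric meaning.

We show that examples exist at both values, and we find all of them. Manifolds
are assumed to be connected.

\renewcommand{\referenza}{\ref{thm:main}}
\begin{thm*}
Let $(X,J,g)$ be a non-K\"ahler Hermitian manifold and let $s\neq0,2$. Then
$\nabla^s$ is K\"ahler-like if and only if one of the following holds.
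\begin{itemize}
\item $s=\frac23$, and $X$ is locally holomorphically isometric to an open
subset of $\C^N\times B_1\times\dots\times B_m$ with the metric
$$ \omega=\sqrt{-1}\sum_{a}\partial\rho^a\wedge\overline\partial\rho^a
+\sum_jL_j\,\omega_j,\qquad \rho^a=w^a+\bar w^a-\frac12\sum_jc_{ja}K_j . $$
Here $\omega_j=\sqrt{-1}\,\partial\overline\partial K_j$ is a K\"ahler metric
on $B_j$, $L_j=b_j+\sum_ac_{ja}\rho^a>0$, and $b_j,c_{ja}$ are real constants.
\item $s=\frac45$, and $X$ is locally holomorphically isometric to a product of
a K\"ahler manifold and of complex surfaces
$\{w+\bar w>0\}\times\Sigma$ with metrics
$$ \omega=\sqrt{-1}\,(w+\bar w)^{-1/4}\,dw\wedge d\bar w
+(w+\bar w)^{5/4}\,\omega_\Sigma , $$
where each $(\Sigma,\omega_\Sigma)$ is a Riemann surface with any K\"ahler
metric.
\end{itemize}
\end{thm*}

The simplest example is the metric
\begin{equation}\label{eq:ball}\tag{Ball}
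\omega=\sqrt{-1}\,\Big(\partial\rho\wedge\overline\partial\rho
+\rho\sum_{i=1}^{n-1}dz^i\wedge d\bar z^i\Big),\qquad
\rho=w+\bar w-\frac12|z|^2,
\end{equation}
on the domain $\{\rho>0\}\subset\C^n$, $n\geq2$, which is biholomorphic to the
ball. It is not K\"ahler, and its minimal connection is flat. In contrast, a
metric with flat $\nabla^{4/5}$ is always K\"ahler
(Corollary~\ref{cor:flat}).

The classification shows that completeness can replace compactness in the
second conjecture of \cite{aouv}, with no assumption on the growth of the
torsion or on symmetries. This comes with an optimal local estimate, in which
$|T^{Ch}|^2=\sum_{i<j}|T^{Ch}(e_i,e_j)|^2$ for a unitary frame $(e_i)$.

\renewcommand{\referenza}{\ref{thm:complete}}
\begin{thm*}
Let $(X,J,g)$ be a Hermitian manifold of complex dimension $n\geq2$ with
K\"ahler-like $\nabla^s$, $s\neq0,2$. If the closed ball of radius $R$ about a
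point is compact, then at that point
$$ |T^{Ch}|^2<\frac{9(n-1)}{8R^2}. $$
The constant is optimal for $s=\frac23$. In particular, if $g$ is complete,
then it is K\"ahler.
\end{thm*}

The values $s=0,2$ have to be excluded, because of the compact non-K\"ahler
examples in \cite{aouv}. We prove nothing new about these two connections.

Our proof starts from the known formulas expressing $\nabla^sT^{Ch}$
quadratically in $T^{Ch}$, and from the fact that $T^{Ch}$ satisfies the Jacobi
identity \cite{yz-flat,vyz,zz,ls}. These, and the degenerate cases
$s=\frac12,1$, are the only results on K\"ahler-like connections that we quote.
The idea of commuting second derivatives of the torsion is taken from
\cite{ls}, where it yields a linear system for four scalar contractions. We
keep the identities uncontracted and use them to determine the Lie algebra
defined by $T^{Ch}$ at one point. An ordinary differential equation then
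spreads this information over $X$ and reduces the holonomy, after which the
structure equations can be integrated.

We mention some related work. The torsion Lie algebra of compact manifolds with
K\"ahler-like Chern connection is studied by Lin and Ren \cite{lin-ren}. Our
metrics for $s=\frac23$ have the shape of the generalized Calabi ansatz
\cite{calabi,acgt}; they would be K\"ahler if the coefficient $-\frac12$ in
$\rho^a$ were replaced by $1$. They carry $\nabla^{2/3}$-parallel vector
fields, and the same parameter is exceptional in the work of Moroianu and Perri
\cite{mp} on parallel vector fields on compact locally conformally K\"ahler
manifolds.

\section{K\"ahler-like connections and their torsion}

\subsection{Gauduchon connections}
Let $V=T^{1,0}X$, with the Hermitian product $\la x,y\ra=g(x,\bar y)$. For
$1$-forms, $\xi\wedge\zeta=\xi\otimes\zeta-\zeta\otimes\xi$. In a unitary
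coframe we have $\omega=\sqrt{-1}\sum_k\varphi^{k\bar k}$, where
$\varphi^{i\bar j}=\varphi^i\wedge\bar\varphi^j$.

By a {\em bracket} on $V$ we mean any element of $\wedge^2V^*\otimes V$. The
Chern torsion defines the bracket
$$ \tau(x,y)=[x,y]:=\tfrac12\,T^{Ch}(x,y),\qquad x,y\in V, $$
which vanishes identically if and only if $g$ is K\"ahler. The Lie bracket of
vector fields will never appear. For $z\in V$ we set
$$ \ad_z=[z,\cdot\,],\qquad D_z=(\ad_z)^*,\qquad
S_z(x,y)=[D_zx,y]+[x,D_zy]. $$
The Gauduchon connections act on sections of $V$ by
\begin{equation}\label{eq:nabla}
\nabla^s_z=\nabla^{Ch}_z-s\ad_z,\qquad
\nabla^s_{\bar z}=\nabla^{Ch}_{\bar z}+sD_z ,
\end{equation}
see \cite[Lemma 2.1]{yz-flat}. The torsion $T^s$ of $\nabla^s$, being real, is
therefore determined by
\begin{equation}\label{eq:torsion}
T^s(x,y)=2(1-s)[x,y],\qquad T^s(\bar z,y)^{1,0}=sD_zy .
\end{equation}

\begin{rmk}\label{rmk:recognize}
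Suppose that the torsion of a Hermitian connection $\nabla$ is given by
\eqref{eq:torsion} in terms of some field of brackets $\tau'$. Then
$\tau'=\tau$ and $\nabla=\nabla^s$. Indeed, reading \eqref{eq:nabla} backwards
produces a Hermitian connection whose torsion has no $(1,1)$-part and equals
$2\tau'$ on $V$. This can only be $\nabla^{Ch}$.
\end{rmk}

\subsection{K\"ahler-like symmetries}
A Hermitian connection $\nabla$, with curvature $R$ and torsion $T$, is
{\em K\"ahler-like} if
$$ \sum_{\mathrm{cyclic}}R(Y_1,Y_2)Y_3=0\qquad\text{and}\qquad
R(JY_1,JY_2)=R(Y_1,Y_2). $$
The first condition gives the pair symmetry of $R$, and hence implies the
second. If $\varphi$ is a unitary coframe, written as a column, and
$\nabla\varphi=\cA\otimes\varphi$, then
\begin{equation}\label{eq:structure}
d\varphi=\cA\wedge\varphi+\varphi\circ T .
\end{equation}
The curvature matrix is $\cF=d\cA-\cA\wedge\cA$, and $\nabla$ is K\"ahler-like
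if and only if $\cF\wedge\varphi=0$.

Assume that $\nabla=\nabla^s$ is K\"ahler-like. Since $R(w,z)=0$ for
$w,z\in V$, the Ricci identity on tensors reads
\begin{equation}\label{eq:ricci}
\nabla^2_{w,z}-\nabla^2_{z,w}=-2(1-s)\nabla_{[w,z]},\qquad
\nabla^2_{\bar w,\bar z}-\nabla^2_{\bar z,\bar w}
=-2(1-s)\nabla_{\overline{[w,z]}} .
\end{equation}
For $s\neq\frac12,1$, put $c=4(s-1)(2s-1)$ and
$$ \alpha=\frac{4s(s-1)^2}{c},\qquad \beta=-\frac{s(5s^2-10s+4)}{c},\qquad
\gamma=\frac{s^3}{c}, $$
\begin{equation}\label{eq:constants}
p=2-s,\quad q=-(\alpha+\beta)=\frac{s^2(s-2)}c,\quad
\mu=\alpha-\gamma=\frac{s(s-2)(3s-2)}c .
\end{equation}
We rely on the following local result, in which $\la\tau,k\ra$ denotes the
$2$-form $(x,y)\mapsto\la\tau(x,y),k\ra$, and similarly for other brackets.

\begin{lem}[{\cite[Lemmas 2, 3, 5, Proposition 1]{zz}; see also
\cite[\S2 and Theorem 3.1]{ls}}]\label{lem:known}
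Let $\nabla=\nabla^s$ be K\"ahler-like, with $s\neq0$. If
$s\in\{\frac12,1\}$, then $g$ is K\"ahler. Otherwise, $\tau$ satisfies the
Jacobi identity at every point and, for all $z,k\in V$,
\begin{align}
\nabla_z\tau&=-p\,\ad_z\circ\,\tau,\label{eq:D1}\tag{D1}\\
\la\nabla_{\bar z}\tau,k\ra&=\alpha\la\tau,[z,k]\ra+\beta\la S_z,k\ra
+\gamma\la S_k,z\ra .\label{eq:D2}\tag{D2}
\end{align}
\end{lem}

The references state these formulas for the components
$T^k_{ij}=\la[e_i,e_j],e_k\ra$ in a unitary frame, the parameter of \cite{zz}
being $1-s$. To compare, note that
\begin{align*}
\la[e_i,e_j],[e_l,e_k]\ra&=-\textstyle\sum_rT^r_{ij}\overline{T^r_{kl}},\\
\la S_{e_l}(e_i,e_j),e_k\ra&=\textstyle\sum_r
\big(T^k_{ir}\overline{T^j_{lr}}-T^k_{jr}\overline{T^i_{lr}}\big).
\end{align*}

For a real vector $Y=z+\bar z$, we abbreviate \eqref{eq:D1} and \eqref{eq:D2}
to $\nabla_Y\tau=Q_Y(\tau)$. The real-quadratic map $Q_Y$ is defined, by the
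same formulas, on all brackets of any Hermitian vector space.

\begin{rmk}\label{rmk:ode}
Along a path starting at $o\in X$, identify the fibres of $V$ with $V_o$ by
parallel transport. Then $\tau$ becomes a solution of the ordinary differential
equation $\dot\tau=Q_{Y(t)}(\tau)$, where $Y(t)$ is the velocity. Let $\cS$ be
a real linear space of brackets on $V_o$ with $\tau_o\in\cS$ and
$Q_Y(\cS)\subset\cS$ for all $Y$. By uniqueness of solutions, $\tau(t)\in\cS$
along the whole path.
\end{rmk}

\subsection{Diagonal brackets}

\begin{defi}
A bracket $\tau$ on a Hermitian vector space $V$ is {\em diagonal} if
$\tau=\sum_j\lambda_j\wedge P_j$, that is,
$$ [x,y]=\sum_j\big(\lambda_j(x)P_jy-\lambda_j(y)P_jx\big), $$
where the $P_j$ are the orthogonal projections onto mutually orthogonal
non-zero subspaces $\fn_j$, and $\lambda_j=\la\cdot\,,h_j\ra$ with $h_j$
orthogonal to all the $\fn_i$. This expression is {\em reduced} if the
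$\lambda_j$ are non-zero and pairwise distinct.
\end{defi}

A reduced expression is unique up to order, since the $\lambda_j$ and $\fn_j$
are the weights and weight spaces of $\ad$ on $[V,V]$.

For a diagonal bracket, writing $z_j^\flat=\la\cdot\,,P_jz\ra$, we have
\begin{equation}\label{eq:Ddiag}
D_zy=\sum_j\big(\overline{\lambda_j(z)}\,P_jy-z_j^\flat(y)\,h_j\big).
\end{equation}
Let $\varphi_j$ be a unitary coframe of $\fn_j$, extended by zero on
$\fn_j^\perp$, and let $\theta$ be any $(1,0)$-form vanishing on all the
$\fn_j$. Then \eqref{eq:torsion} is equivalent to
\begin{equation}\label{eq:Tdiag}
\varphi_j\circ T^s=\big(2(1-s)\lambda_j+s\bar\lambda_j\big)\wedge\varphi_j,
\qquad
\theta\circ T^s=s\sum_j\theta(h_j)\;{}^t\varphi_j\wedge\bar\varphi_j .
\end{equation}

\begin{lem}\label{lem:Qdiag}
If $\tau$ is diagonal and all the $g_{ij}:=\la h_i,h_j\ra$ are real, then, for
$Y=z+\bar z$,
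\begin{align*}
Q_Y(\tau)={}&-\sum_j\big(p\lambda_j(z)+q\overline{\lambda_j(z)}\big)\,
\lambda_j\wedge P_j-\mu\sum_j(\lambda_j\wedge z_j^\flat)\otimes h_j\\
&+(\gamma-\beta)\sum_{i,j}g_{ij}\,z_i^\flat\wedge P_j .
\end{align*}
\end{lem}

\begin{proof}
Clearly $\ad_z\circ\,\tau=\sum_j\lambda_j(z)\lambda_j\wedge P_j$. Set
$$ G_1=\sum_j\overline{\lambda_j(z)}\lambda_j\wedge P_j,\quad
G_2=\sum_j(\lambda_j\wedge z_j^\flat)\otimes h_j,\quad
G_3=\sum_{i,j}g_{ij}z_i^\flat\wedge P_j. $$
By \eqref{eq:Ddiag}, $D_z\circ\tau=G_1-G_2$ and $S_z=G_1-G_3$. The latter
formula, with $k$ in place of $z$, gives
$$ \la S_k,z\ra=\sum_j\overline{\lambda_j(k)}\,\lambda_j\wedge z_j^\flat
-\sum_{i,j}g_{ij}\,k_i^\flat\wedge z_j^\flat=\la G_2+G_3,k\ra . $$
So \eqref{eq:D2} contributes
$\alpha(G_1-G_2)+\beta(G_1-G_3)+\gamma(G_2+G_3)$.
\end{proof}

\section{Two families of non-K\"ahler metrics}

\subsection{Family (I)}
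Take K\"ahler manifolds $(B_j,\omega_j)$, $1\leq j\leq m$, of positive
dimension, with $\omega_j=\sqrt{-1}\,\partial\overline\partial K_j$ for real
functions $K_j$. Take real constants $b_j$ and $c_{ja}$, $1\leq a\leq N$, with
the $c_{ja}$ not all zero. On $\C^N\times\prod_jB_j$, with coordinates $w^a$ on
the first factor, set
$$ \rho^a=w^a+\bar w^a-\frac12\sum_jc_{ja}K_j,\qquad
L_j=b_j+\sum_ac_{ja}\rho^a . $$
Family (I) consists of the metrics
\begin{equation}\label{eq:I}\tag{I}
\omega=\sqrt{-1}\sum_a\partial\rho^a\wedge\overline\partial\rho^a
+\sum_jL_j\,\omega_j
\end{equation}
on the open set where all the $L_j$ are positive. The metric \eqref{eq:ball} is
the case $N=m=1$, $L_1=\rho$, $B_1=\C^{n-1}$.

\begin{prop}\label{prop:I}
The metric \eqref{eq:I} is nowhere K\"ahler, and $\nabla^{2/3}$ is
K\"ahler-like. This connection is flat if and only if all the $\omega_j$ are
flat.
\end{prop}

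\begin{proof}
Let $\psi_j$ be a local unitary coframe of $B_j$, with Levi-Civita matrix
$\cA_j$ and curvature $\cF_j$. Thus $d\psi_j=\cA_j\wedge\psi_j$ and
$\cF_j\wedge\psi_j=0$. The forms $\theta^a=\partial\rho^a$ and
$\varphi_j=L_j^{1/2}\psi_j$ constitute a unitary coframe for \eqref{eq:I}, and
\begin{equation}\label{eq:strI}
d\theta^a=\sum_j\frac{c_{ja}}{2L_j}\;{}^t\varphi_j\wedge\bar\varphi_j,\qquad
d\varphi_j=\cA_j\wedge\varphi_j+\frac12\,d\log L_j\wedge\varphi_j .
\end{equation}
Define a Hermitian connection by $\nabla\theta^a=0$ and
$\nabla\varphi_j=\cA_j\otimes\varphi_j$. By \eqref{eq:structure} and
\eqref{eq:strI}, its torsion is \eqref{eq:Tdiag} with $s=\frac23$ and
$$ \lambda_j=\frac34\,\partial\log L_j=\frac3{4L_j}\sum_ac_{ja}\theta^a . $$
Remark~\ref{rmk:recognize} gives $\nabla=\nabla^{2/3}$ and
$\tau=\sum_j\lambda_j\wedge P_j\neq0$. The curvature matrix is block diagonal,
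with blocks $0,\cF_1,\dots,\cF_m$, and $\cF_j\wedge\varphi_j=0$.
\end{proof}

\subsection{Family (II)}
Let $(\Sigma,\omega_\Sigma)$ be a Riemann surface with a K\"ahler metric. On
$\{w\in\C:r>0\}\times\Sigma$, where $r=w+\bar w$, consider
\begin{equation}\label{eq:II}\tag{II}
\omega=\sqrt{-1}\,r^{-1/4}\,dw\wedge d\bar w+r^{5/4}\,\omega_\Sigma .
\end{equation}
Family (II) consists of the products of one or more such surfaces with a
K\"ahler manifold, possibly a point.

\begin{prop}\label{prop:II}
A metric in Family (II) is nowhere K\"ahler, and $\nabla^{4/5}$ is
K\"ahler-like and nowhere flat.
\end{prop}

\begin{proof}
Gauduchon connections respect products, so it suffices to treat \eqref{eq:II}.
Let $\psi$ be a local unitary coframe of $\Sigma$, with
$d\psi=\chi\wedge\psi$ for an imaginary $1$-form $\chi$ on $\Sigma$. Put
$\varphi^1=r^{-1/8}dw$, $\varphi^2=r^{5/8}\psi$, $\ell=\frac58r^{-7/8}$, and
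$$ \xi=\frac\ell5(\varphi^1-\bar\varphi^1)=\frac{dw-d\bar w}{8r},\qquad
\sigma=\frac{4\ell}5\bar\varphi^2=\frac{\bar\psi}{2r^{1/4}},\qquad
\cA=\begin{pmatrix}\xi&\sigma\\-\bar\sigma&\chi-\xi\end{pmatrix}. $$
We have $d\varphi^1=\xi\wedge\varphi^1$ and
$d\varphi^2=\big(\chi+\ell(\varphi^1+\bar\varphi^1)\big)\wedge\varphi^2$. So
the Hermitian connection with matrix $\cA$ has torsion
$$ \varphi^1\circ T=\tfrac45\,\ell\,\varphi^{2\bar2},\qquad
\varphi^2\circ T=\ell\big(\tfrac25\varphi^1+\tfrac45\bar\varphi^1\big)
\wedge\varphi^2 . $$
This is \eqref{eq:Tdiag} with $s=\frac45$, $\lambda_1=\ell\varphi^1$, and
$\fn_1=\C e_2$. By Remark~\ref{rmk:recognize}, the connection is
$\nabla^{4/5}$ and $\tau\neq0$.

Let $\nu=\frac14r^{-7/4}$. Then $d\xi=\nu\varphi^{1\bar1}$ and
$\sigma\wedge\bar\sigma=-\nu\varphi^{2\bar2}$, while
$$ d\sigma-\xi\wedge\sigma-\sigma\wedge(\chi-\xi)
=-\Big(\frac{dr}{4r}+2\xi\Big)\wedge\sigma=-\nu\varphi^{1\bar2}. $$
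Therefore
$$ \cF=\nu\begin{pmatrix}\varphi^{1\bar1}-\varphi^{2\bar2}&-\varphi^{1\bar2}\\
-\varphi^{2\bar1}&\varphi^{2\bar2}-\varphi^{1\bar1}\end{pmatrix}
+\begin{pmatrix}0&0\\0&d\chi\end{pmatrix}\neq0 . $$
Since $d\chi$ is a multiple of $\varphi^{2\bar2}$, both entries of
$\cF\wedge\varphi$ vanish.
\end{proof}

\section{The Lie algebra of the Chern torsion}

In this section $s\notin\{0,\frac12,1,2\}$, the connection $\nabla=\nabla^s$ is
K\"ahler-like, and $g$ is not K\"ahler. At each point, $(V,\tau)$ is a complex
Lie algebra. We write
$$ \fn=[V,V],\qquad \fa=\fn^\perp , $$
and note that $D_z\fa=0$ for every $z\in V$. We fix a point $o$ where
$\dim\fn$ is maximal, and prove the following normal form.

\begin{prop}\label{prop:normal}
At $o$, the bracket is diagonal. In its reduced expression
$\tau=\sum_{j=1}^m\lambda_j\wedge P_j$, all the $g_{ij}=\la h_i,h_j\ra$ are
real. If $s\neq\frac23$, then moreover $\dim\fn_j=1$ for all $j$, and
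$g_{ij}=0$ for $i\neq j$.
\end{prop}

\subsection{The derived algebra}

\begin{lem}\label{lem:metabelian}
At every point, $[\fn,\fn]=0$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:D1} gives
$\nabla^2_{w,z}\tau=p^2(\ad_w\ad_z+\ad_z\ad_w)\circ\tau$, which is symmetric in
$w,z$. By \eqref{eq:ricci} and \eqref{eq:D1},
$(1-s)(2-s)\ad_{[w,z]}\circ\,\tau=0$.
\end{proof}

From now on we work at $o$. For $k\in\fa$, equation \eqref{eq:D2} becomes
\begin{equation}\label{eq:D2a}
\la\nabla_{\bar z}\tau,k\ra=\alpha\la\tau,[z,k]\ra+\gamma\la S_k,z\ra ,
\end{equation}
and the last term vanishes if also $z\in\fa$.

\begin{lem}\label{lem:E}
For each $k\in\fa$ there is $E_k\in\mathrm{End}(\fn)$ with
$S_k=E_k\circ\tau$. In particular,
\begin{equation}\label{eq:E}
[x,D_ku]=E_k[x,u]\qquad\text{for }x,k\in\fa,\ u\in\fn .
\end{equation}
\end{lem}

\begin{proof}
The rank of $\tau\colon\wedge^2V\to V$ is constant near $o$, so $k$ extends to
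a smooth local section of $\fa$. Differentiating $\la\tau,k\ra=0$ and using
\eqref{eq:D2a}, we get
$\gamma\la S_k,z\ra=-\la\tau,\nabla_zk+\alpha[z,k]\ra$ for all $z$. As
$\gamma\neq0$, the map $S_k\colon\wedge^2V\to\fn$ vanishes on the kernel of
$\tau$.
\end{proof}

For $z\in V$, define a bracket $F_z$ by
$$ \la F_z,k\ra=(2-s)\la\tau,[z,k]\ra+s\la S_k,z\ra,\qquad k\in V. $$

\begin{lem}\label{lem:F}
For all $x,y,x',y',v,z\in V$,
\begin{gather}
\sum_{\mathrm{cyclic}(x,y,v)}\big([F_z(x,y),v]+F_z([x,y],v)\big)=0,
\label{eq:LJ}\\
F_z([x,y],[x',y'])+[F_z(x,y),[x',y']]-[F_z(x',y'),[x,y]]=0.\label{eq:LM}
\end{gather}
\end{lem}

\begin{proof}
These are the linearizations at $\tau$ of the Jacobi identity and of the
identity $[[x,y],[x',y']]=0$. Both identities hold on all of $X$, so their
linearizations are satisfied by $\nabla_{\bar z}\tau$. Both hold for the
isomorphic brackets $e^{-tD_z}[e^{tD_z}\cdot\,,e^{tD_z}\cdot\,]$, so their
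linearizations are satisfied by $S_z-D_z\circ\tau$. Finally, by \eqref{eq:D2}
and \eqref{eq:constants},
\[ \nabla_{\bar z}\tau=\beta\,(S_z-D_z\circ\tau)+\frac{s^2}{c}\,F_z .\qedhere \]
\end{proof}

\subsection{The orthogonal complement}

\begin{lem}\label{lem:abelian}
We have $[\fa,\fa]=0$.
\end{lem}

\begin{proof}
Let $z\in\fa$. Then $F_z=(2-s)D_z\circ\tau$, and by the Jacobi identity
\eqref{eq:LJ} reduces to $\sum_{\mathrm{cyclic}}[D_z[x,y],v]=0$. For
$x,y\in\fa$ and $v\in\fn$, using \eqref{eq:E} and Lemma~\ref{lem:metabelian},
we obtain
$$ [D_z[x,y],v]=[x,D_z[y,v]]-[y,D_z[x,v]]=E_z[[x,y],v]=0 . $$
Thus
\begin{equation}\label{eq:central}
[D_zu,\fn]=0\qquad\text{for }z\in\fa,\ u\in[\fa,\fa].
\end{equation}

Next, differentiate the tensor identity \eqref{eq:D2} in the direction
$\bar w$, and evaluate at $w,z,k\in\fa$. By \eqref{eq:D2} and \eqref{eq:D1},
the derivative of $\la\tau,[z,k]\ra$ is
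$$ \la\nabla_{\bar w}\tau,[z,k]\ra+\la\tau,(\nabla_w\tau)(z,k)\ra
=(\alpha-p)\la\tau,[w,[z,k]]\ra+\beta\la S_w,[z,k]\ra . $$
In the derivative of $\la S_z,k\ra$, the terms in which $D_z$ is differentiated
vanish, because $k\perp\fn$. By \eqref{eq:D2a}, the other terms add up to
$\alpha\la S_z,[w,k]\ra$. The same holds with $z$ and $k$ exchanged. Hence
\begin{align*}
\la\nabla^2_{\bar w,\bar z}\tau,k\ra={}&\alpha(\alpha-p)\la\tau,[w,[z,k]]\ra
+\alpha\gamma\la S_k,[w,z]\ra\\
&+\alpha\beta\big(\la S_w,[z,k]\ra+\la S_z,[w,k]\ra\big).
\end{align*}
The second line is symmetric in $w,z$. Setting $u=[w,z]$, equations
\eqref{eq:ricci} and \eqref{eq:D2a} and the Jacobi identity give
$$ \alpha(\alpha-s)\la\tau,[u,k]\ra+2\gamma(\alpha+1-s)\la S_k,u\ra=0 . $$
Here $\alpha(\alpha-s)=4\gamma(\alpha+1-s)=-s^3(s-1)/(2s-1)^2\neq0$, so
\begin{equation}\label{eq:second}
\la S_k,u\ra=2\la\tau,[k,u]\ra\qquad\text{for }k\in\fa,\ u\in[\fa,\fa].
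\end{equation}

Now take $u\in[\fa,\fa]$ and $z\in\fa$, and let $k$ be the $\fa$-component of
$D_zu$. By \eqref{eq:central} and Lemma~\ref{lem:metabelian}, $[k,u]=0$.
Evaluating \eqref{eq:second} on the pair $(k,u)$ gives
$0=\la[k,D_ku],u\ra=|D_ku|^2$. Consequently
$$ |k|^2=\la D_zu,k\ra=\la u,[z,k]\ra=-\la D_ku,z\ra=0 . $$
This means that $u\perp[z,\fa]$ for every $z\in\fa$, whence $u=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:normal}}
For $k\in\fa$, let $A_k=\ad_k|_{\fn}$. By Lemmas~\ref{lem:metabelian}
and~\ref{lem:abelian}, these operators commute, they determine $\tau$, and
$\fn=\sum_kA_k\fn$. Moreover $D_k|_\fn=A_k^*$, so that \eqref{eq:E} reads
\begin{equation}\label{eq:EA}
A_xA_k^*=E_kA_x,\qquad x,k\in\fa .
\end{equation}

\smallskip
{\itshape Step 1: an identity on $\fn\otimes\fn$.}
Let $k$ run over a unitary basis of $\fa$, and set
$$ N_k=sE_k-(2-s)A_k^*,\qquad
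\Psi=\sum_k\big(s\,A_k\otimes A_k^*+N_k\otimes A_k\big). $$
We claim that
\begin{equation}\label{eq:Psi}
\Psi(u\otimes v)=\Psi(v\otimes u)\qquad\text{for }u,v\in\fn .
\end{equation}
We may assume that $u=[x,y]$ and $v=[x',y']$. Let $z,z'\in\fn$. By
Lemma~\ref{lem:E}, $\la F_z(x,y),k\ra=\la N_ku,z\ra$, and so
$$ \la[F_z(x,y),v],z'\ra=\sum_k\la N_ku,z\ra\la A_kv,z'\ra . $$
Furthermore $D_{z'}u=-\sum_k\la A_k^*u,z'\ra\,k$, and so
\begin{align*}
\la F_z(u,v),z'\ra&=s\,\la[D_{z'}u,v]-[D_{z'}v,u],z\ra\\
&=s\sum_k\big(\la A_ku,z\ra\la A_k^*v,z'\ra
-\la A_kv,z\ra\la A_k^*u,z'\ra\big).
\end{align*}
Thus \eqref{eq:LM} paired with $z'$ is \eqref{eq:Psi} paired with
$z\otimes z'$.

\smallskip
{\itshape Step 2: reduction to one operator.}
Decompose $\fn$ into generalized weight spaces for the commuting family
$(A_k)$. The one of weight zero is spanned by its images under commuting
nilpotent operators, so it is trivial. Hence $A:=A_{k_0}$ is invertible for
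some $k_0\in\fa$, and \eqref{eq:EA} gives $E_k=AA_k^*A^{-1}$. Inserting this in
\eqref{eq:EA}, we see that each $A^{-1}A_x$ commutes with all the $A_k^*$, as
well as with all the $A_k$. So the $A^{-1}A_x$, $x\in\fa$, are commuting normal
operators. Their joint eigenspaces are mutually orthogonal, span $\fn$, and are
invariant under $A$ and $A^*$. On each of them, every $A_x$ is a multiple of
$A$.

\smallskip
{\itshape Step 3: the operator $A$ is normal.}
Let $W$ be one of these eigenspaces. We may assume that $\dim W\geq2$, and we
restrict all operators to $W$. On $W\otimes W$, the operator
$(A^{-1}\otimes A^{-1})\Psi$ is a positive multiple of
$\mathrm{Id}\otimes M_1+M_2\otimes\mathrm{Id}$, where
$$ M_1=sA^{-1}A^*,\qquad M_2=sA^*A^{-1}-(2-s)A^{-1}A^* . $$
Projecting the resulting form of \eqref{eq:Psi} to the symmetric and to the
exterior square, we get
\begin{gather*}
u\cdot(M_1-M_2)v=v\cdot(M_1-M_2)u,\\
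(M_1+M_2)u\wedge v+u\wedge(M_1+M_2)v=0 .
\end{gather*}
By the first equation, applied to independent vectors, every $u\neq0$ is an
eigenvector of $M_1-M_2$. So $2A^{-1}A^*-sA^*A^{-1}=\kappa\,\mathrm{Id}$ for
some $\kappa\in\C$, that is,
\begin{equation}\label{eq:AA}
2A^*A-sAA^*=\kappa A^2 .
\end{equation}
The left-hand side has trace $(2-s)|A|^2\neq0$. Hence $\kappa\neq0$, and then
$\tr(A^{-1}A^*)=\kappa\dim W/(2-s)\neq0$. Taking the trace over $\wedge^2W$ in
the second equation gives
$$ 0=\tr(M_1+M_2)=(3s-2)\tr(A^{-1}A^*), $$
so $s=\frac23$. Let $C=A^*A-AA^*$. We have $\tr(A^2C)=0$ and
$\tr(A^*AC)=-\tr(AA^*C)=\frac12|C|^2$. Multiplying \eqref{eq:AA} by $C$ and
taking the trace, we find $(1+\frac s2)|C|^2=0$. Thus $C=0$.

\smallskip
{\itshape Step 4: the weights.}
By Steps 2 and 3, the $A_k$ are commuting normal operators on $\fn$. So
$A_k=\sum_j\lambda_j(k)P_j$ with distinct non-zero weights $\lambda_j$, which
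we extend by zero on $\fn$, and $\tau=\sum_j\lambda_j\wedge P_j$. Now
$E_k=A_k^*$ and $N_k=(2s-2)A_k^*$. For $u\in\fn_i$ and $v\in\fn_j$,
$$ \Psi(u\otimes v)=\big(s\,\overline{g_{ij}}+(2s-2)g_{ij}\big)\,u\otimes v . $$
If $u,v$ are independent, so are $u\otimes v$ and $v\otimes u$, and
\eqref{eq:Psi} forces this coefficient to vanish. In other words,
$$ (3s-2)\,\mathrm{Re}\,g_{ij}=0=(s-2)\,\mathrm{Im}\,g_{ij} $$
whenever $i\neq j$, or $i=j$ and $\dim\fn_j\geq2$. Since $g_{jj}>0$, the
proposition follows.\qed

\section{Classification of K\"ahler-like Gauduchon connections}

\begin{thm}\label{thm:main}
Let $(X,J,g)$ be a non-K\"ahler Hermitian manifold and let $s\neq0,2$. Then
$\nabla^s$ is K\"ahler-like if and only if
\begin{itemize}
\item either $s=\frac23$, and every point has a neighbourhood holomorphically
isometric to an open subset of a member of Family (I);
\item or $s=\frac45$, and every point has a neighbourhood holomorphically
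isometric to an open subset of a member of Family (II).
\end{itemize}
\end{thm}

Sufficiency is contained in Propositions~\ref{prop:I} and~\ref{prop:II}, and
this section proves necessity. Let $\nabla=\nabla^s$ be K\"ahler-like. By
Lemma~\ref{lem:known}, $s\neq\frac12,1$. We replace $X$ by its universal cover,
so that the holonomy group of $\nabla$ is connected, and we take $o$ as in
Proposition~\ref{prop:normal}. The following standard fact is used in both
cases.

\begin{lem}\label{lem:descent}
Let $\psi$ be a column of pointwise independent $(1,0)$-forms with
$d\psi=\cA\wedge\psi$, where $\cA$ is skew-Hermitian. Then locally there is a
holomorphic submersion $\pi$ onto a K\"ahler manifold $(B,\omega_B)$ such that
the entries of $\psi$ span $\pi^*(T^{1,0}B)^*$ and
$\pi^*\omega_B=\sqrt{-1}\;{}^t\psi\wedge\bar\psi$.
\end{lem}

\begin{proof}
Since $\overline\partial\psi=\cA^{0,1}\wedge\psi$, the entries of $\psi$ span a
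holomorphic subbundle of $V^*$. By the holomorphic Frobenius theorem, it is
locally spanned by the differentials of the components of a holomorphic
submersion $\pi$. The form ${}^t\psi\wedge\bar\psi$ is horizontal, and it is
closed because $\cA$ is skew-Hermitian. So it descends to the base.
\end{proof}

\subsection{The minimal connection}

\begin{prop}\label{prop:23}
If $s=\frac23$, then $X$ is locally in Family (I).
\end{prop}

\begin{proof}
Here $\alpha=\beta=\gamma=-\frac23$, $p=q=\frac43$, and $\mu=0$. Let
$\tau_o=\sum_{j=1}^m\lambda_j^o\wedge P_j$ be the reduced expression. By
Lemma~\ref{lem:Qdiag}, the real span $\cS$ of the independent brackets
$\lambda_j^o\wedge P_j$ is invariant under all the $Q_Y$. By
Remark~\ref{rmk:ode}, along any path from $o$ we have
$\tau(t)=\sum_j\lambda_j(t)\wedge P_j$, where $\lambda_j=f_j\lambda_j^o$ with
$f_j$ real, and all the $\lambda_j$ solve the same equation
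\begin{equation}\label{eq:riccati}
\dot\lambda=-\tfrac43\,(\lambda+\bar\lambda)(Y(t))\;\lambda .
\end{equation}
By uniqueness, they stay non-zero and pairwise distinct. So $f_j>0$, and the
expression stays reduced.

Applied to loops at $o$, this shows that the holonomy group permutes the $P_j$.
Being connected, it fixes each of them. It then maps each $\lambda_j^o$ to a
positive multiple of itself, and so, being unitary, fixes it too. Thus $P_j$
and $\lambda_j^o$ extend to parallel tensors on $X$, and
$$ \tau=\sum_j\lambda_j\wedge P_j,\qquad \lambda_j=L_j^{-1}\lambda_j^o , $$
for smooth positive functions $L_j=1/f_j$. Equation \eqref{eq:riccati} becomes
\begin{equation}\label{eq:dL}
dL_j=\tfrac43\,(\lambda_j^o+\bar\lambda_j^o).
\end{equation}

Since the $g_{ij}$ are real, the real span of the $\lambda_j^o$ has a basis
$\theta^1,\dots,\theta^N$ that is orthonormal for the Hermitian product. These
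forms are parallel, and $\lambda_j^o=\frac34\sum_ac_{ja}\theta^a$ with real
constants $c_{ja}$. Let $\fn_0$ be the orthogonal complement of all the $\fn_j$
and $h_j$. It is parallel; if it is non-zero, we add it to the list, with
$\lambda_0=0$, $c_{0a}=0$, and $L_0=1$. Local unitary coframes $\varphi_j$ of
the $\fn_j$ satisfy $\nabla\varphi_j=\cA_j\otimes\varphi_j$ with $\cA_j$
skew-Hermitian, and together with the $\theta^a$ they form a unitary coframe of
$V$. By \eqref{eq:structure}, \eqref{eq:Tdiag}, and \eqref{eq:dL}, this coframe
satisfies \eqref{eq:strI}.

Hence $\psi_j=L_j^{-1/2}\varphi_j$ satisfies $d\psi_j=\cA_j\wedge\psi_j$.
Near any point, Lemma~\ref{lem:descent} provides holomorphic submersions
$\pi_j$ onto K\"ahler manifolds $(B_j,\omega_j)$, and we may assume that
$\omega_j=\sqrt{-1}\,\partial\overline\partial K_j$. Omitting pull-backs,
\eqref{eq:strI} gives
$$ d\theta^a=\frac12\sum_jc_{ja}\,\partial\overline\partial K_j . $$
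This form is imaginary. So locally $\theta^a+\bar\theta^a=d\rho^a$ for real
functions $\rho^a$, and $\theta^a=\partial\rho^a$. The displayed equation now
says that $\rho^a+\frac12\sum_jc_{ja}K_j$ is pluriharmonic, hence locally equal
to $w^a+\bar w^a$ with $w^a$ holomorphic. By \eqref{eq:dL},
$L_j=b_j+\sum_ac_{ja}\rho^a$ for constants $b_j$. Since $dw^a\equiv\theta^a$
modulo the $\psi_j$, the map $((w^a)_a,(\pi_j)_j)$ is a local biholomorphism,
and it identifies $\omega$ with \eqref{eq:I}.
\end{proof}

\subsection{The other connections}

\begin{prop}\label{prop:split}
If $s\neq\frac23$, then $X$ is locally a Hermitian product of a K\"ahler
manifold and of $m\geq1$ complex surfaces, each with K\"ahler-like $\nabla^s$
and nowhere vanishing torsion.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:normal}, the planes $W_j=\C h_j\oplus\fn_j\subset V_o$
are mutually orthogonal, and $\tau_o$ belongs to
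$\cS=\bigoplus_{j=1}^m\wedge^2W_j^*\otimes W_j$. Let $W_0$ be the orthogonal
complement of their sum. For $\sum_j\tau_j\in\cS$, the operators $\ad_z$ and
$D_z$ are block diagonal, so that
$Q_Y(\sum_j\tau_j)=\sum_jQ_{Y_j}(\tau_j)$, where $Y_j$ is the projection of $Y$
and the $j$-th term is computed in $W_j$. By Remark~\ref{rmk:ode}, along any
path from $o$ we have $\tau(t)=\sum_j\tau_j(t)\in\cS$. Each $\tau_j$ solves its
own equation, of which $0$ is a solution, so it never vanishes.

A non-zero bracket on a Hermitian plane has the form
\begin{equation}\label{eq:plane}
\ell\,\varphi^1\wedge\varphi^2\otimes e_2,\qquad \ell>0,
\end{equation}
in a suitable unitary basis; it is diagonal, with weight $\ell\varphi^1$.
Therefore $\tau(t)$ is diagonal, and its reduced expression determines the
planes $W_1,\dots,W_m$ up to order. The connected holonomy group then preserves
each $W_j$. We obtain a $\nabla$-parallel orthogonal splitting
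$V=W_0\oplus\dots\oplus W_m$ over $X$, with $\tau=\sum_{j\geq1}\tau_j$ and each
$\tau_j$ nowhere zero.

Consider the corresponding splitting of $TX$. By \eqref{eq:torsion}, the only
non-zero components of $g(T^s(\cdot,\cdot),\cdot)$ have all three arguments in
the same summand. By the Koszul formula, the same is true of
$\nabla-\nabla^{LC}$, where $\nabla^{LC}$ is the Levi-Civita connection. So the
splitting is $\nabla^{LC}$-parallel, and $g$ is locally a Riemannian product.
Moreover, the restriction of $J$ to each summand is $\nabla^{LC}$-parallel in
the directions of the other summands, so $J$ is a product as well. Hence
$\nabla^s$ is the product of the connections $\nabla^s$ of the factors, and the
statement follows.
\end{proof}

\begin{prop}\label{prop:45}
Let $s\notin\{0,\frac12,\frac23,1,2\}$. If a Hermitian surface has
K\"ahler-like $\nabla^s$ and nowhere vanishing torsion, then $s=\frac45$ and
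the metric is locally of the form \eqref{eq:II}.
\end{prop}

\begin{proof}
Choose a smooth local unitary frame in which $\tau$ is \eqref{eq:plane}. Write
the connection matrix of its coframe as
$\left(\begin{smallmatrix}\xi&\sigma\\-\bar\sigma&\zeta\end{smallmatrix}\right)$,
with $\xi$ and $\zeta$ imaginary. With $\varphi^{12}=\varphi^1\wedge\varphi^2$,
we have $\nabla\varphi^{12}=(\xi+\zeta)\otimes\varphi^{12}$ and
$\nabla e_2=-\sigma\otimes e_1-\zeta\otimes e_2$, whence
$$ \nabla\tau=(d\ell+\ell\xi)\otimes\varphi^{12}\otimes e_2
-\ell\,\sigma\otimes\varphi^{12}\otimes e_1 . $$
In Lemma~\ref{lem:Qdiag} the last sum vanishes, as $\dim\fn_1=1$, so
$$ \nabla\tau=-\ell^2(p\varphi^1+q\bar\varphi^1)\otimes\varphi^{12}\otimes e_2
-\mu\ell^2\,\bar\varphi^2\otimes\varphi^{12}\otimes e_1 . $$
Put $\vartheta=\varphi^1+\bar\varphi^1$. Comparing the two expressions, and
separating real and imaginary parts,
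\begin{equation}\label{eq:dl}
d\ell=-\frac{p+q}2\,\ell^2\vartheta,\qquad
\xi=\frac{q-p}2\,\ell\,(\varphi^1-\bar\varphi^1),\qquad
\sigma=\mu\ell\,\bar\varphi^2 .
\end{equation}
By \eqref{eq:structure} and \eqref{eq:Tdiag},
\begin{align*}
d\varphi^1&=\frac{q-p}2\,\ell\,\varphi^{1\bar1}+(s-\mu)\,\ell\,\varphi^{2\bar2},\\
d\varphi^2&=\big(\zeta+(\mu+2-2s)\ell\varphi^1+s\ell\bar\varphi^1\big)
\wedge\varphi^2 .
\end{align*}
It follows that
$d\varphi^{1\bar1}=(s-\mu)\ell\,\vartheta\wedge\varphi^{2\bar2}$ and
$d\varphi^{2\bar2}=(\mu+p)\ell\,\vartheta\wedge\varphi^{2\bar2}$. Therefore
\begin{align*}
0=d(d\varphi^1)&=(s-\mu)\Big(\frac{q-p}2-\frac{p+q}2+\mu+p\Big)
\ell^2\,\vartheta\wedge\varphi^{2\bar2}\\
&=\mu(s-\mu)\,\ell^2\,\vartheta\wedge\varphi^{2\bar2}.
\end{align*}
By \eqref{eq:constants}, $\mu\neq0$ and $s-\mu=s^2(5s-4)/c$. Hence $s=\frac45$.

Now $\mu=\frac45$, $p=\frac65$, $q=\frac85$, and the equations are
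$$ d\ell=-\tfrac75\ell^2\vartheta,\qquad
d\varphi^1=\tfrac15\ell\,\varphi^{1\bar1},\qquad
d\varphi^2=(\zeta+\xi+\ell\vartheta)\wedge\varphi^2 . $$
Define $r>0$ by $\ell=\frac58r^{-7/8}$. Then $d\log r=\frac85\ell\vartheta$,
which gives $dr=r^{1/8}\vartheta$ and $d(r^{1/8}\varphi^1)=0$. So locally
$\varphi^1=r^{-1/8}dw$ for a holomorphic function $w$ with $w+\bar w=r$. The
form $\psi=r^{-5/8}\varphi^2$ satisfies $d\psi=(\zeta+\xi)\wedge\psi$. By
Lemma~\ref{lem:descent}, $\sqrt{-1}\,\psi\wedge\bar\psi=\pi^*\omega_\Sigma$ for
a holomorphic submersion $\pi$ onto a Riemann surface $\Sigma$. The local
biholomorphism $(w,\pi)$ identifies the metric with \eqref{eq:II}.
\end{proof}

Propositions~\ref{prop:23}, \ref{prop:split}, and~\ref{prop:45} complete the
proof of Theorem~\ref{thm:main}.

\section{Complete metrics and flat connections}

\subsection{Complete metrics}

\begin{thm}\label{thm:complete}
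Let $(X,J,g)$ be a Hermitian manifold of complex dimension $n\geq2$ with
K\"ahler-like $\nabla^s$, $s\neq0,2$. If the closed ball of radius $R$ about a
point is compact, then at that point
$$ |T^{Ch}|^2<\frac{9(n-1)}{8R^2}. $$
The constant is optimal for $s=\frac23$. In particular, if $g$ is complete,
then it is K\"ahler.
\end{thm}

\begin{proof}
We may assume that $g$ is not K\"ahler. By the proofs of
Propositions~\ref{prop:23} and~\ref{prop:split}, on the universal cover
$\tau=\sum_j\lambda_j\wedge P_j$ with globally defined, smooth, nowhere
vanishing weights $\lambda_j$. Let $u=1/|\lambda_j|$. For a unit $(1,0)$-form
$\theta$ we have $|\theta+\bar\theta|=\sqrt2$. So \eqref{eq:dL} and
\eqref{eq:dl} show that $|du|$ is constant, equal to $\frac43\sqrt2$ if
$s=\frac23$ and to $\frac75\sqrt2$ if $s=\frac45$.

Follow the integral curve of $-\mathrm{grad}\,u/|du|$ from a lift of the given
point. It exists up to time $R$, because its projection to $X$ has unit speed
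and stays in the compact ball. Since $u$ remains positive, its initial value is
greater than $R\,|du|\geq\frac43\sqrt2\,R$. Hence
$|\lambda_j|^2<9/(32R^2)$ at the point. As $\sum_j\dim\fn_j\leq n-1$, we get
$$ |T^{Ch}|^2=4\sum_j|\lambda_j|^2\dim\fn_j<\frac{9(n-1)}{8R^2}. $$
If $g$ is complete, this holds for every $R$, and so $T^{Ch}=0$.

For the metric \eqref{eq:ball}, we have $|d\rho|=\sqrt2$ and
$|T^{Ch}|^2=9(n-1)/(4\rho^2)$. Take a point where $\rho=\rho_0$, and let
$R<\rho_0/\sqrt2$. On paths of length at most $R$ from this point, $\rho$ stays
in a fixed compact subinterval of $(0,\infty)$. Hence $z$ stays bounded, and
then so does $w$. It follows that all closed balls of radius less than
$\rho_0/\sqrt2$ about the point are compact. Letting $R\to\rho_0/\sqrt2$ shows
that the constant cannot be lowered.
\end{proof}

\subsection{Flat connections}
Flat connections are K\"ahler-like. Theorem~\ref{thm:main} and
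Propositions~\ref{prop:I} and~\ref{prop:II} therefore settle the two cases
excluded from \cite[Theorem B]{ls}.

\begin{cor}\label{cor:flat}
Let $s\neq0,2$. A non-K\"ahler Hermitian metric has flat $\nabla^s$ if and only
if $s=\frac23$ and the metric is locally of the form \eqref{eq:I} with all the
$\omega_j$ flat. Such metrics exist in every complex dimension $n\geq2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{aouv} D. Angella, A. Otal, L. Ugarte, R. Villacampa, On Gauduchon
connections with K\"ahler-like curvature, {\em Comm. Anal. Geom.} \textbf{30}
(2022); arXiv:1809.02632.

\bibitem{acgt} V. Apostolov, D. M. J. Calderbank, P. Gauduchon,
C. W. T{\o}nnesen-Friedman, Hamiltonian 2-forms in K\"ahler geometry, II.
Global classification, {\em J. Differential Geom.} \textbf{68} (2004),
277--345.

\bibitem{bpt} G. Barbaro, F. Pediconi, N. Tardini, Pluriclosed manifolds with
parallel Bismut torsion, arXiv:2406.07039.

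\bibitem{calabi} E. Calabi, M\'etriques k\"ahl\'eriennes et fibr\'es
holomorphes, {\em Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{12} (1979),
269--294.

\bibitem{fu-zhou} J. Fu, X. Zhou, Scalar curvatures in almost Hermitian
geometry and some applications, {\em Sci. China Math.} \textbf{65} (2022).

\bibitem{gauduchon} P. Gauduchon, Hermitian connections and Dirac operators,
{\em Boll. Un. Mat. Ital. B (7)} \textbf{11} (1997), no.~2, suppl., 257--288.

\bibitem{gray} A. Gray, Curvature identities for Hermitian and almost Hermitian
manifolds, {\em T\^ohoku Math. J.} \textbf{28} (1976), 601--612.

\bibitem{ls} R. A. Lafuente, J. Stanfield, Hermitian manifolds with flat
Gauduchon connections, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}
\textbf{25} (2024), 2241--2258; numbering as in arXiv:2204.08170.

\bibitem{lin-ren} W. Lin, Y. Ren, Torsion algebras of Hermitian manifolds and
rigidity, arXiv:2608.29916.

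\bibitem{mp} A. Moroianu, G. Perri, Compact lcK manifolds with Gauduchon
parallel vector fields, arXiv:2610.13657.

\bibitem{vyz} L. Vezzoni, B. Yang, F. Zheng, Lie groups with flat Gauduchon
connections, {\em Math. Z.} \textbf{293} (2019); arXiv:1805.04719.

\bibitem{yz} B. Yang, F. Zheng, On curvature tensors of Hermitian manifolds,
{\em Comm. Anal. Geom.} \textbf{26} (2018); arXiv:1602.01189.

\bibitem{yz-flat} B. Yang, F. Zheng, On compact Hermitian manifolds with flat
Gauduchon connections, {\em Acta Math. Sin. (Engl. Ser.)} \textbf{34} (2018);
numbering as in arXiv:1709.02530.

\bibitem{yang} J. Yang, Remarks on Gauduchon K\"ahler-like manifolds,
{\em C. R. Math.} \textbf{364} (2026), 87--100.

\bibitem{zz} Q. Zhao, F. Zheng, On Gauduchon K\"ahler-like manifolds,
{\em J. Geom. Anal.} \textbf{32} (2022); numbering as in arXiv:2108.08181.

\bibitem{zz-pluriclosed} Q. Zhao, F. Zheng, Strominger connection and
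pluriclosed metrics, {\em J. Reine Angew. Math.} \textbf{796} (2023), 245--267.

\end{thebibliography}

\end{document}
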